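\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newcommand{\bz}{\mathbf Z}
\newcommand{\zl}{\mathbf Z_{(2)}}
\newcommand{\Spin}{\mathit{Spin}}
\newcommand{\eSp}{\mathit{eSp}}
\newcommand{\im}{\operatorname{im}}

\title[The 1-line for $\Spin(2n+1)$]
{A short computation of the $K$-theoretic 1-line for $\Spin(2n+1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Statement of results}\label{intro}

Bousfield (\cite{Bo}) showed that at odd primes the $v_1$-periodic homotopy
groups of suitable $H$-spaces are governed by Adams operations in $K$-theory.
At the prime 2, Bendersky and Davis (\cite{BD}) used these operations to find
the 1-line of the $K$-based Bousfield--Kan spectral sequence of \cite{BT} for
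$\Spin(2n+1)$, on the way to their determination of the $v_1$-periodic
homotopy groups of $SO(n)$ in \cite{BDSO}. Here we give a short proof of the
main theorem of \cite{BD}.

We localize all $K$-groups at 2 and write $\nu$ for the 2-adic valuation, with
$\nu(0)=\infty$. With $PK^1(X)$ denoting the primitive part of $K^1(X)$, the
groups to be computed are
$$v^{2m}(X)=PK^1(X)/\im\bigl(\psi^2,\ \psi^3-3^m,\ \psi^{-1}-(-1)^m\bigr).$$
For $X=\Spin(2n+1)$ and $m>n^2$, this group is dual to $E_2^{1,2m+1}(X)$
(\cite[1.1, 1.2]{BD}). That identification is a separate general result about
$H$-spaces, which we neither use nor reprove.

Fix $n\ge3$. For an odd integer $m$, define the following sums, in which $k$
runs over the positive odd integers:
\begin{align*}
A&=\sum_k k^m\sum_{i=0}^{n-k}\tbinom{2n+1}i,&
B&=\sum_k k^m\sum_{t\ge0}\tbinom{2n+2}{n-1-k-4t},\\
C&=\sum_k k^m\sum_{t\ge0}\tbinom{2n+1}{n-1-k-3t},&
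S'_{m,j}&=\sum_k\tbinom jk k^m.
\end{align*}
Let $q=2^{2n+1}+1-3^{m+1}$ and $e=\min(2+\nu(m+1),n)$, and put
\begin{gather*}
R_1=A-2B,\qquad R_2=(qB-3\cdot2^{2n}C)/2^e,\\
\eSp(m,n)=\min(\nu(S'_{m,j}):j>2n).
\end{gather*}

\begin{thm}[{\cite[1.5]{BD}}]\label{main}
If $m$ is odd, and $n=3$ or $n\ge5$, then
$$v^{2m}(\Spin(2n+1))\approx
\bz/2^{\min(\eSp(m,n),\,\nu(R_1),\,\nu(R_2))}\oplus\bz/2^{e}.$$
If $m$ is even and $n\ge3$, then
$v^{2m}(\Spin(2n+1))\approx\bz/2\oplus\bz/2$.
\end{thm}

In \cite[1.4]{BD}, $\eSp(m,n)$ is defined for odd $m>2n$, using the sums
$S_{m,j}=\sum(-1)^k\binom jk k^m$ over all $k$. Our definition agrees with that
one wherever the latter applies. Indeed, $S_{m,j}\equiv-S'_{m,j}$ mod $2^m$,
while $S_{m,m}=\pm m!$ has valuation less than $m$. With our definition, the
theorem holds with no lower bound on $m$.

The proof rests on a model of $PK^1(\Spin(2n+1))$ by Laurent polynomials in one
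variable. In $\Lambda=\zl[z,z^{-1}]$, let
$$x=2-z-z^{-1},\qquad \xi_k=z^k-z^{-k},\qquad \xi=\xi_1.$$
Let $L$ be the module of those $f\in\Lambda$ for which $f(z^{-1})=-f(z)$. Both
$\{\xi_k:k\ge1\}$ and $\{\xi x^j:j\ge0\}$ are bases of $L$, since
$\xi x^j$ is $\pm\xi_{j+1}$ plus a combination of $\xi_1,\ldots,\xi_j$.
For an integer $a$, let
$$F_a=\xi\,\frac{a^n-x^n}{a-x}=\sum_{j=1}^n a^{n-j}\xi x^{j-1}\in L.$$
Section \ref{sec2} contains the proof of the next result.

\begin{thm}\label{adams}
Let $P=PK^1(\Spin(2n+1))$. There are a homomorphism $L\to P$, written
$f\mapsto[f]$, and an element $D\in P$ with the following properties.
\begin{enumerate}
\item[(i)] The resulting map $L\oplus\zl D\to P$ is onto, and its kernel is
spanned by $x^nL$ and $F_4-2^{n+1}D$.
\item[(ii)] $\psi^l[\xi_k]=[\xi_{kl}]$ for $k,l\ge1$, and $\psi^{-1}=-1$ on $P$.
\item[(iii)] $2\psi^2D=[F_2]$ and $3\psi^3D=D+2^n[F_1]$.
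\end{enumerate}
\end{thm}

For example, in $\Spin(7)$ we have $16D=[\xi(16+4x+x^2)]$, and hence
$$\psi^2D=8D-[\xi(6+x)],\qquad \psi^3D=43D-8[\xi(5+x)].$$

Naylor (\cite{Nay}) studied the Adams operations for classical groups by
comparison with the unitary groups, and Fok (\cite{Fok}) later gave general
formulas by this method. In \cite{BD}, as in \cite{Fok}, one finds $\psi^kD$ by
expressing $2^{n+1}D$ in terms of exterior powers, applying $\psi^k$, rewriting
the result in a basis, and dividing by $2^{n+1}$. To reach $B$ and $C$ in this
way, \cite{BD} uses two large matrix reductions and several binomial
identities, one of them certified by computer. We instead apply $\psi^k$
directly to the character of the spin representation, which is a product.
Each of the three formulas for $D$ in Theorem \ref{adams} then takes one line,
and $A$, $B$, $C$ are read off from geometric series. We also obtain
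$\eSp(m,n)$ directly, whereas \cite[3.6]{BD} appeals to a spectral sequence
calculation for $Sp(n)$.

Several things are retained from \cite{BD}: the generators $\xi_k$ and $D$, the
use of the residues $\pm3^a$, the presentation by four relations
(\cite[3.18]{BD}), and its final diagonalization. So is the plan of proving
$2^n\mid B$ by re-expanding $B$. Our formula (\ref{expand}) is a form of
\cite[(4.20)]{BD}, but with a different derivation.

\section{Proof of Theorem \ref{adams}}\label{sec2}

Let $G=\Spin(2n+1)$. We first record the standard facts that we use.
Identify elements of the representation ring $R(G)$ with their characters on a
maximal torus, so that $\psi^k$ raises each variable to the $k$th power. The
vector and spin representations are
$$V=1+\sum_{i=1}^n(z_i+z_i^{-1}),\qquad
\Delta=\prod_{i=1}^n(z_i^{1/2}+z_i^{-1/2}),$$
and $R(G)=\bz[\lambda^1V,\ldots,\lambda^{n-1}V,\Delta]$ (\cite[Ch.~VI]{BtD}).
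Hodgkin's homomorphism $\beta:R(G)\to P$ satisfies
\begin{equation}\label{der}
\beta(\rho\rho')=\dim(\rho)\beta(\rho')+\dim(\rho')\beta(\rho),
\end{equation}
and $P$ is free on $\beta(\lambda^1V),\ldots,\beta(\lambda^{n-1}V)$ and
$D:=\beta(\Delta)$ (\cite{Hod}). As a map to
$K^{-1}(G)=\widetilde K^0(\Sigma G)$, $\beta$ is given by forming associated
bundles, so it commutes with Adams operations (see \cite[\S2]{JRT}). Bott
periodicity introduces a factor $k$ on passing to $K^1(G)$, and so
\begin{equation}\label{bott}
\beta(\psi^k\rho)=k\,\psi^k\beta(\rho).
\end{equation}

Let $x_i=2-z_i-z_i^{-1}$, and let $\sigma_j$ be the $j$th elementary symmetric
function of $x_1,\ldots,x_n$. Thus $\sigma_j=0$ for $j>n$. (Up to sign, these
are the $KO$-Pontryagin classes of \cite{ABP}.) We have
$$\sum_j s^j\lambda^jV=(1+s)\prod_i\bigl((1+s)^2-sx_i\bigr)
=\sum_{j=0}^n(-s)^j(1+s)^{2n+1-2j}\sigma_j.$$
For $j\le n$, this expresses $\lambda^jV$ as $(-1)^j\sigma_j$ plus an integral
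combination of $\sigma_0,\ldots,\sigma_{j-1}$. Hence the $\sigma_j$ lie in
$R(G)$, and $\beta(\sigma_1),\ldots,\beta(\sigma_{n-1}),D$ is a basis of $P$.
Define $L\to P$ by
$$[\xi x^{j-1}]=(-1)^j\beta(\sigma_j),\qquad j\ge1.$$
Then $[x^nL]=0$, and expanding the product shows that
\begin{equation}\label{prod}
\beta\Bigl(\prod_i(a-x_i)\Bigr)=[F_a].
\end{equation}

The product formula for $\Delta$ gives
$$\Delta^2=\prod_i(4-x_i),\qquad \psi^2\Delta=\prod_i(2-x_i),\qquad
\psi^3\Delta=\Delta\prod_i(1-x_i).$$
Apply $\beta$, noting that $\dim\Delta=2^n$ and $\dim\prod(1-x_i)=1$. By
(\ref{der})--(\ref{prod}),
$$2^{n+1}D=[F_4],\qquad 2\psi^2D=[F_2],\qquad 3\psi^3D=D+2^n[F_1].$$
This proves (iii), and shows that the elements listed in (i) lie in the kernel.
The coefficient of $\xi x^{n-1}$ in $F_4$ is 1. So, modulo these elements,
$L\oplus\zl D$ is spanned by $\xi,\xi x,\ldots,\xi x^{n-2},D$, which map to a
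basis of $P$. This proves (i).

By (\ref{der}), $\beta$ kills products of two elements of dimension 0.
Newton's identities therefore give, for all $j\ge1$,
$$\beta\Bigl(\sum_ix_i^j\Bigr)=(-1)^{j-1}j\,\beta(\sigma_j)
=[-j\xi x^{j-1}]=\Bigl[z\frac{d}{dz}x^j\Bigr].$$
By linearity, $\beta(\sum_ih(z_i))=[zh'(z)]$ whenever $h(z)$ is an integral
polynomial in $x$. Taking $h=z^k+z^{-k}$, we get $\beta(\psi^kV)=k[\xi_k]$. As
$P$ is torsion-free, (\ref{bott}) gives $[\xi_k]=\psi^k\beta(V)$, and so
$\psi^l[\xi_k]=[\xi_{kl}]$. Finally, $\psi^{-1}$ fixes every character of $G$,
so $\psi^{-1}=-1$ on $P$ by (\ref{bott}). This proves (ii).\qed

\section{Proof of Theorem \ref{main}}\label{sec3}

Write $v^{2m}$ for $v^{2m}(\Spin(2n+1))$. We assume that $m$ is odd until the
last paragraph of this section. Define $\phi:L\to\zl$ by
$$\phi(\xi_k)=\begin{cases}k^m&k\text{ odd}\\0&k\text{ even.}\end{cases}$$
Since $m$ is odd, this formula holds for negative $k$ as well as positive.
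Let $H=(F_4-F_2)/2$, which lies in $L$. We shall also use the map
$$\alpha:\Lambda\to L,\qquad \alpha(f)=f(z)-f(z^{-1}).$$
It sends $z^k$ to $\xi_k$, so it is onto, and it commutes with multiplication
by $x$. Note that $x=-z^{-1}(1-z)^2$.

\begin{prop}\label{pres}
The $\zl$-module $v^{2m}$ is generated by $\xi$ and $D$, with relations
$\phi(f)\xi$ for $f\in x^nL$, and
$$\phi(F_4)\xi-2^{n+1}D,\qquad \phi(H)\xi-2^nD,\qquad
2^n\phi(F_4-F_1)\xi-qD.$$
\end{prop}

\begin{proof}
Parts (i) and (iii) of Theorem \ref{adams} give
$$\psi^2D=2^nD-[H],\qquad 3(\psi^3-3^m)D=qD-2^n[F_4-F_1].$$
The operation $\psi^{-1}+1$ is zero. So $v^{2m}$ is the quotient of
$L\oplus\zl D$ by the submodule $M$ spanned by
\begin{equation}\label{rels}
x^nL,\quad F_4-2^{n+1}D,\quad H-2^nD,\quad 2^n(F_4-F_1)-qD,
\end{equation}
together with all $\xi_{2k}$ and $\xi_{3k}-3^m\xi_k$. These last elements lie
in $\ker\phi$. It suffices to show that $\ker\phi\subset M$, for then $M$ is
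spanned by (\ref{rels}) and $\ker\phi$, and factoring out $\ker\phi$ replaces
each $f\in L$ by $\phi(f)\xi$.

Thus we must show that, for odd $k$, the class $\delta_k\in v^{2m}$ of
$\xi_k-k^m\xi$ is zero. This is clear if $k=\pm3^a$. Given $s\ge1$, choose
$N\ge s$ so that $2^s$ divides $\binom{2^N}i$ for $0<i<2n$. Expanding in powers
of $z-1$ shows that $z^{2^N}-1\in2^s\Lambda+x^n\Lambda$. Multiplying by $z^k$
and applying $\alpha$, we find
$$\xi_{k+2^N}-\xi_k\in2^sL+x^nL.$$
Hence $\delta_k$ mod $2^sv^{2m}$ depends only on $k$ mod $2^N$. Every odd
residue mod $2^N$ has the form $\pm3^a$, so $\delta_k\in2^sv^{2m}$. This holds
for all $s$, and $v^{2m}$ is a finitely generated $\zl$-module, so
$\delta_k=0$.
\end{proof}

The coefficients in this presentation are evaluated by the following theorem,
whose proof occupies Section \ref{sec4}.

\begin{thm}\label{comb}
Let $m$ be odd.
\begin{enumerate}
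\item[(a)] The ideal $\phi(x^nL)$ of $\zl$ is generated by the $S'_{m,j}$ with
$j>2n$.
\item[(b)] $\phi(F_4)=A$, $\phi(H)=B$, and $\phi(F_4-F_1)=3C$.
\item[(c)] If $n=3$ or $n\ge5$, then $2^n$ divides $B$.
\item[(d)] If $m=1$, then $R_1=4^{n-1}$ and $B=(n-1)4^{n-2}$.
\end{enumerate}
\end{thm}

Substitute (a) and (b) in Proposition \ref{pres}, and subtract twice the
relation involving $B$ from the one involving $A$. The relations become
\begin{equation}\label{four}
2^{\eSp(m,n)}\xi,\qquad R_1\xi,\qquad B\xi-2^nD,\qquad 3\cdot2^nC\xi-qD.
\end{equation}

Suppose $n\ne4$. Since $\nu(3^{m+1}-1)=2+\nu(m+1)$, we have
$e=\min(n,\nu(q))$. By (c), all entries of the matrix
$$\begin{pmatrix}B&-2^n\\3\cdot2^nC&-q\end{pmatrix}$$
of the last two relations are divisible by $2^e$, and some entry of the second
column has valuation exactly $e$. Invertible row operations over $\zl$
therefore change these two relations to $2^e(c\xi+D)$ and $d\xi$, for some
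$c,d\in\zl$. The determinant of the matrix is $-2^eR_2$, so $d$ is a unit times
$R_2$. With respect to the generators $\xi$ and $c\xi+D$, the group $v^{2m}$ is
now the direct sum asserted in Theorem \ref{main}.

Finally, let $m$ be even and $n\ge3$. Then $\psi^{-1}-(-1)^m=-2$ on $P$, and
$3^m\equiv3$ mod 2. Hence $v^{2m}=v^2/2v^2$. The group $v^2$ is presented by
(\ref{four}) with $m=1$. Every coefficient there is even, by (d) and the
formula $S'_{1,j}=j2^{j-2}$. Thus $v^{2m}\approx\bz/2\oplus\bz/2$.\qed

\section{Proof of Theorem \ref{comb}}\label{sec4}

\begin{proof}[Proof of \textup{(a)}]
We have $\Lambda=\zl+(1-z)\Lambda$ and $\alpha(x^n)=0$, so
$$x^nL=\alpha(x^n\Lambda)=\alpha\bigl((1-z)^{2n+1}\Lambda\bigr).$$
Let $\mu=\phi\alpha$. It sends $z^k$ to $k^m$ or 0 according as $k$ is odd or
even. Hence $\mu((1-z)^j)=-S'_{m,j}$, and the ideal $J$ generated by these
numbers for $j>2n$ is $\mu((1-z)^{2n+1}\zl[z])$. In particular
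$J\subset\phi(x^nL)$. Conversely, let $f\in(1-z)^{2n+1}\Lambda$. For all large
$N$ we have $z^{2^N}f\in(1-z)^{2n+1}\zl[z]$, and
$\mu(f)\equiv\mu(z^{2^N}f)$ mod $2^N$. So $\mu(f)\in J+2^N\zl$ for all large
$N$, whence $\mu(f)\in J$.
\end{proof}

\begin{proof}[Proof of \textup{(b)}]
If $f\in L$ and $k$ is odd and positive, the coefficient of $\xi_k$ in $f$ is
the coefficient of $z^{-k}$ in $f(-z)$. Now
$$F_a(-z)=\frac{(1-z^2)\bigl(z^{-n}(1+z)^{2n}-a^n\bigr)}{(1+z)^2-az},$$
and the term involving $a^n$ has no pole at $z=0$. So the coefficient of
$\xi_k$ in $F_a$ is that of $z^{n-k}$ in the power series $(1+z)^{2n+1}r_a$,
where $r_a=(1-z)/((1+z)^2-az)$. Since
$$r_4=\frac1{1-z},\qquad \frac{r_4-r_2}2=\frac{z(1+z)}{1-z^4},\qquad
r_4-r_1=\frac{3z}{1-z^3},$$
the coefficients of $\xi_k$ in $F_4$, $H$, and $F_4-F_1$ are, respectively,
$$\sum_{i=0}^{n-k}\tbinom{2n+1}i,\qquad
\sum_{t\ge0}\tbinom{2n+2}{n-1-k-4t},\qquad
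3\sum_{t\ge0}\tbinom{2n+1}{n-1-k-3t}.$$
Multiply by $k^m$ and sum over odd $k$.
\end{proof}

For the remaining parts we expand in terms of the numbers
$b_i=\phi(\xi^{2i+1})$.

\begin{lem}\label{eight}
The number $b_i$ is divisible by $8^i$. Also $b_0=1$, and if $m=1$ then $b_i=0$
for $i>0$.
\end{lem}

\begin{proof}
For odd $k$, the residue of $k^m$ mod $8^i$ is periodic in $m$, so we may
assume $m>0$. Only odd $k$ occur in the expansion
$\xi^{2i+1}=\sum c_k\xi_k$. Putting $z=\exp(t)$ and differentiating $m$ times
gives
$$b_i=\sum c_kk^m=4^i\,\frac{d^m}{dt^m}(\sinh t)^{2i+1}\Big|_{t=0}.$$
By the Leibniz rule, this derivative has the familiar interpretation as the
number of ordered partitions of an $m$-element set into $2i+1$ blocks of odd
size. It is therefore a multiple of $(2i+1)!$, and so of $2^i$. It vanishes if
$2i+1>m$.
\end{proof}

\begin{proof}[Proof of \textup{(c)} and \textup{(d)}]
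By (b), $R_1=\phi(F_2)$ and $B=\phi(H)$. Let $n$ vary over all positive
integers. The definition of $F_a$ gives
$$\sum_nF_ay^n=\frac{\xi y}{(1-ay)(1-xy)},\qquad\text{and so}\qquad
\sum_nHy^n=\frac y{1-4y}\sum_nF_2y^n.$$
Put $u=z+z^{-1}$, so that $x=2-u$ and $u^2=\xi^2+4$. Then
$$\frac1{1-xy}=\frac{1-2y-uy}{(1-2y)^2-u^2y^2}=\frac{1-2y-uy}{1-4y-\xi^2y^2},$$
and therefore
$$\sum_nF_2y^n=\Bigl(1-\frac{uy}{1-2y}\Bigr)
\sum_{i\ge0}\frac{\xi^{2i+1}y^{2i+1}}{(1-4y)^{i+1}}.$$
The elements $u\xi^{2i+1}$ involve only even powers of $z$, so $\phi$ kills
them. Applying $\phi$ and taking the coefficient of $y^n$, we obtain
\begin{equation}\label{expand}
\begin{aligned}
R_1&=\sum_{0\le2i\le n-1}\tbinom{n-i-1}{i}4^{n-2i-1}b_i,\\
B&=\sum_{0\le2i\le n-2}\tbinom{n-i-1}{i+1}4^{n-2i-2}b_i.
\end{aligned}
\end{equation}
Part (d) now follows from Lemma \ref{eight}. By the same lemma, the $i$th term
of $B$ is divisible by $2^{2n-4-i}$. If $n\ge5$, then
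$i\le\lfloor n/2\rfloor-1\le n-4$, so every term is divisible by $2^n$. If
$n=3$, then $B=8$. This proves (c).
\end{proof}

The exclusion of $n=4$ from (c) is necessary. In that case (\ref{expand}) gives
$B=45+3^m$, which is 8 mod 16 when $m\equiv3$ mod 4. The presentation
(\ref{four}) remains valid for $n=4$.

\end{document}
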